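\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{\mathcal A}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Pb}{\mathbb P}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Localization for Powers of a Random Matrix]{\bf A Localization Transition and Poisson Statistics of Singular Values for Powers of a Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $m$-th power of an $n\times n$ complex Ginibre matrix $\X$, where $m$ grows with $n$. We prove that the singular vectors of $\X^m$ undergo a localization transition at $m=n^{1/2+o(1)}$. Their inverse participation ratio in the Schur basis of $\X$ tends to $0$ if $\log^2n\le m=o(\sqrt n/\log n)$, and to $1$ if $m\ge n^{1/2+\varepsilon}$. In the second regime the bulk singular values converge to a Poisson process.
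\end{abstract}

\maketitle

The product of $m$ independent random matrices and the $m$-th power of a single one have the same limiting distribution of squared singular values, the Fuss--Catalan law~\cite{AGT}. For products much more is known. G\"otze, Naumov and Tikhomirov~\cite{GNT} proved a central limit theorem for linear statistics in the case of two factors, and the bounded variance in their theorem reflects the repulsion of singular values. For Gaussian factors the local statistics have been computed, also when $m$ grows. They follow the sine process for $m\ll n$ and become a rigid lattice for $m\gg n$, see~\cite{LWZ,ABK,LWW}.

This paper addresses the same question for powers, and the answer is of the opposite kind. Repulsion disappears as $m$ grows, and the singular values become locally independent. This happens already when $m$ exceeds $\sqrt n$ by a small power of $n$, and it comes with an Anderson transition for the singular vectors.

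\tableofcontents

\section{Introduction}

Let $\X$ be an $n\times n$ matrix with independent complex Gaussian entries of law $\mathcal N_\C(0,1/n)$, and let $\lambda_1,\dots,\lambda_n$ be its eigenvalues in uniformly random order. For $m=m(n)$ we write
$$
\X^mv_k=s_ku_k,\qquad s_1\ge\dots\ge s_n,
$$
for the singular value decomposition. Apply the Gram--Schmidt procedure to the eigenvectors of $\X$ in the order of increasing $|\lambda_j|$, and let $e_j$ be the vector attached to $\lambda_j$. The decreasing order gives vectors $f_j$. These are the \emph{Schur bases} of $\X$. If $n$ is fixed and $m\to\infty$, then $s_k^{1/m}$ tends to $|\lambda|_{(k)}$, the $k$-th largest modulus, and the right and left singular vectors tend to the $e_j$ and the $f_j$ up to phases, see~\cite{Yam,Nay}. We measure localization by the inverse participation ratio
$$
\mathcal I_n:=\frac1n\sum_{k,j=1}^n|\ip{v_k}{e_j}|^4\in[1/n,1].
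$$

\subsection{Main result}

\begin{theorem}\label{th:transition}
The following limits hold in probability.

{\rm a)} If $\log^2n\le m=o(\sqrt n/\log n)$, then $\mathcal I_n\to0$.

{\rm b)} If $m\ge n^{1/2+\varepsilon}$ for some fixed $\varepsilon>0$, then $\mathcal I_n\to1$.
\end{theorem}

In the localized phase we determine the local statistics at every point of the bulk.

\begin{theorem}\label{th:poisson}
Fix $\varepsilon>0$ and $0<r<1$, and let $m\ge n^{1/2+\varepsilon}$. Put $x_k:=n(s_k^{2/m}-r^2)$. Then $\sum_k\delta_{x_k}$ converges in distribution to the Poisson process of intensity one on $\R$. Moreover, for all fixed $L,\theta>0$ the following holds with probability tending to one. For every $k$ with $|x_k|\le L$ there is a $j$ such that $|\ip{v_k}{e_j}|\ge1-\theta$ and $|\ip{u_k}{f_j}|\ge1-\theta$.
\end{theorem}

\begin{remark}
For a continuous function $g$ of compact support the linear statistic $\sum_kg(x_k)$ therefore has the limiting characteristic function $\exp\int(e^{itg(x)}-1)\,dx$. The limit is compound Poisson, with variance $\int g^2$.
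\end{remark}

\begin{remark}
Comparing $s_k^{1/m}$ with $|\lambda|_{(k)}$ determines $x_k$ up to an error $O(n\log n/m)$, see~\eqref{eq:yam}. This proves Theorem~\ref{th:poisson} only for $m\gg n\log n$. Near the threshold the error is almost $\sqrt n$ spacings.
\end{remark}

\begin{remark}
The exponent $1/2$ has a heuristic explanation. The singular values near $r^m$ are governed by the roughly $n/m$ eigenvalues within distance $1/m$ of the circle $|\lambda|=r$. After the other eigenvectors have been projected out, the eigenvectors of $\lambda$ and $\mu$ have an overlap of order $1/(\sqrt n|\lambda-\mu|)$. If we number these eigenvalues along the circle, this is $(\sqrt n/m)|i-j|^{-1}$. Thus $\X^m$ resembles the critical power-law band matrix of~\cite{MFDQS} with coupling constant $\sqrt n/m$.
\end{remark}

\begin{remark}
We expect sine statistics for all $m\ll\sqrt n$, but we do not prove this. Nor do we treat the window between the two regimes or non-Gaussian entries.
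\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:large} contains a truncation lemma and the easy case $m\ge n\log^2n$. In Section~\ref{sec:general} we complete the proofs of Theorem~\ref{th:poisson} and Theorem~\ref{th:transition}~b), using the positions of the eigenvalues of $\X$ as a random potential. Section~\ref{sec:deloc} proves Theorem~\ref{th:transition}~a). Estimates for the Ginibre point process and for triangular Gaussian matrices are deferred to Appendices~\ref{ap:ginibre} and~\ref{ap:triangular}.

\subsection{Applications}
The numbers $m^{-1}\log s_k$ are the finite-time Lyapunov exponents of the system $x_{t+1}=\X x_t$. They describe signal propagation in linear recurrent networks~\cite{SD}. Singular values of powers also govern purification in non-unitary quantum dynamics that is periodic in time~\cite{WAG}.

\subsection{History}
For fixed $m$ the global law is due to Alexeev, G\"otze and Tikhomirov~\cite{AGT}, and Dubach and Peled~\cite{DP} treated general words. Guionnet, Huang and Wang~\cite{GHW} proved sine statistics, at all but finitely many bulk energies, for fixed noncomposite polynomials in Wigner matrices. This class contains $\X^m\X^{*m}$. For growing $m$ the closest work is that of Seleznova and D\"ornemann~\cite{SD}. They study the moments of $n^{-1}\sum_ks_k^2$, whose mean changes its behaviour at $m\asymp\sqrt n$. We know of no earlier theorem on bulk local statistics or singular vectors when $m$ and $n$ grow together.

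Several of our tools have well-known origins. Lemma~\ref{l:loc} is modelled on the method of Aizenman and Molchanov~\cite{AM} and on the eigenfunction correlators of~\cite{Aiz}, although our disorder is neither independent nor monotone. The recursion~\eqref{eq:rec} is a block version of a formula of Chalker and Mehlig~\cite{CM} and of Bourgade and Dubach~\cite{BD}. Bounding an eigenvector by removing a column, as in Section~\ref{sec:deloc}, is an idea of Erd\H os, Schlein and Yau~\cite{ESY}.

\subsection{Notations}
Constants $C,c>0$ may depend on fixed parameters, but not on $n$ or $m$. We write $a\lesssim b$ for $a\le(\log n)^Cb$. An event is \emph{negligible} if its probability is $O(n^{-p})$ for every $p$. Scalar products are linear in the first argument. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

\section{The case of very large powers}\label{sec:large}

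Write $\X=R\,\mathrm{diag}(\lambda_j)R^{-1}$, where $R$ has unit columns, and let $\kappa_j$ be the norm of the $j$-th row of $R^{-1}$. It is known that $\E\sum_{|\lambda_j|\le2}\kappa_j^2\le Cn^2$, see~\cite{BKMS}. Hence, with probability tending to one,
\begin{equation}\label{eq:yam}
\|R\|,\|R^{-1}\|\le n^2,\qquad\text{and so}\qquad\max_k\big|\log s_k-m\log|\lambda|_{(k)}\big|\le4\log n .
\end{equation}
In this section and the next we put
$$
\W:=(\X/r)^m,\qquad t_j:=m\log(|\lambda_j|/r),\qquad\Delta:=\frac m{2nr^2}.
$$
On bounded sets $x_k=\Delta^{-1}\log(s_k/r^m)+o(1)$.

\subsection{Truncation}
Let $\mathcal C$ be a set of indices which contains every $j$ with $|t_j|<K$. Let $H_{\mathcal C}$ be the span of the corresponding eigenvectors, and let $H_\pm$ be the span of the remaining eigenvectors with $\pm t_j>0$. With $P_\pm$ the orthogonal projection onto $H_\pm$, define
$$
\ip xy_\inn:=\ip{(I-P_-)x}y,\qquad\ip xy_\out:=\ip{(I-P_+)x}y .
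$$
Both forms are positive definite on $H_{\mathcal C}$. The \emph{levels} $E_1\ge E_2\ge\dots$ are the logarithms of the singular values of $\W:(H_{\mathcal C},\inn)\to(H_{\mathcal C},\out)$. Thus there is an in-orthonormal basis $\psi_k$ of $H_{\mathcal C}$ such that
\begin{equation}\label{eq:eigen}
\ip{\W x}{\W\psi_k}_\out=e^{2E_k}\ip x{\psi_k}_\inn,\qquad x\in H_{\mathcal C}.
\end{equation}
Put $\tilde v_k:=(I-P_-)\psi_k$ and $\tilde u_k:=e^{-E_k}(I-P_+)\W\psi_k$.

\begin{lemma}\label{l:trunc}
Assume~\eqref{eq:yam} and $K/\log n\to\infty$. The levels can be matched with log-singular values of $\W$ so that every point of either list in $[-K/10,K/10]$ is within $e^{-K/2}$ of its partner. If a level $E_k$ in this interval is at distance at least $1/n$ from the other levels, then the singular vectors of its partner equal $\tilde v_k,\tilde u_k$ up to phases and errors $o(1)$.
\end{lemma}

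\begin{proof}
Let $\rho_j$ be the columns of $R$ and $\tau_j=(\lambda_j/r)^m$. The graph of $\W$ has the basis consisting of $(\rho_j,\tau_j\rho_j)$ for $|\tau_j|\le1$ and $(\tau_j^{-1}\rho_j,\rho_j)$ for $|\tau_j|>1$. The matrix with these columns has least singular value at least $n^{-2}$. For $j\notin\mathcal C$ replace the small component by zero. This changes the orthogonal projection onto the span by at most $n^Ce^{-K}$. The new span is the orthogonal sum of $H_-\oplus0$, $0\oplus H_+$ and the lines through $(\tilde v_k,e^{E_k}\tilde u_k)$. Comparing the diagonal blocks of the two projections, we get, up to errors of norm $n^Ce^{-K}$,
$$
(I+\W^*\W)^{-1}=P_-+\sum_k\frac{\tilde v_k\tilde v_k^*}{1+e^{2E_k}},\qquad
I-(I+\W\W^*)^{-1}=P_++\sum_k\frac{\tilde u_k\tilde u_k^*}{1+e^{-2E_k}} .
$$
The inequalities of Weyl and Davis--Kahan finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:poisson} for $m\ge n\log^2n$}
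By Kostlan's theorem~\cite{Kos}, the set $\{n|\lambda_j|^2\}$ is distributed as a set of independent Gamma variables with parameters $1,\dots,n$. At bounded distance from $nr^2$ their densities are $O(n^{-1/2})$ and add up to $1+o(1)$. So $\{t_j/\Delta\}$ converges to the Poisson process. Since $\log n=o(\Delta)$, so does $\{x_k\}$, by~\eqref{eq:yam}.

With probability tending to one, each $t_j$ with $|t_j|\le(L+1)\Delta$ is at distance more than $K:=\log^{3/2}n$ from all the others. Apply Lemma~\ref{l:trunc} with $|\lambda_j|$ in place of $r$ and with $\mathcal C=\{j\}$. The only level is $O(\log n)$, and $\tilde v_1=e_j$, $\tilde u_1=f_j$ up to phases. \qed

\section{The general localized case}\label{sec:general}

Passing to subsequences, we may now assume $n^{1/2+\varepsilon}\le m\le n\log^2n$ and $\varepsilon\le1/4$. We fix $\delta>0$, sufficiently small in terms of $\varepsilon$, and put
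$$
K:=\log^5n,\quad h:=K/m,\quad w:=n^{-1/2-\delta},\quad D:=n^{-1/2+\delta},\quad\beta:=n^{-\delta/2}.
$$
Note that $h\ll w\ll D$ and $\Delta+\log n=o(K)$.

\subsection{Cells and clusters}
Cut each annulus $(2i-1)K\le m\log(|\lambda|/r)<(2i+1)K$, $i\in\mathbb Z$, into $\lceil1/h\rceil$ congruent sectors, called \emph{cells}. A \emph{box} is a product of $n$ cells. The following notions depend only on the box which contains $(\lambda_1,\dots,\lambda_n)$, because we measure distances between the centres of the cells.

The \emph{core} consists of the indices whose cells lie in the annulus $i=0$. Let $\mathcal C$ be the set of indices joined to the core by a chain of eigenvalues with steps at most $w$. The \emph{clusters} are the connected components of $\mathcal C$ for steps at most $D$. For distinct clusters at distance $d_{JJ'}$ we put
$$
B_{JJ'}:=\frac{\log n}{\sqrt n\,d_{JJ'}},\qquad B_{JJ}:=0 .
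$$

\begin{lemma}\label{l:box}
With probability tending to one the eigenvalues lie in a box all of whose configurations have the following properties.
\begin{enumerate}
\item[(i)] All $|\lambda_j|\le2$. For $u\ge n^{-\delta}/10$, every disc of radius $u/\sqrt n$ contains at most
$C_0\big(u^2+\sqrt{\log n/\log(2+1/u)}\big)$ eigenvalues, where $C_0$ is an absolute constant.
\item[(ii)] Every cluster $J$ satisfies $|J|\le C$ and $\sum_{J'}B_{JJ'}\le\beta$.
\item[(iii)] There are $(1+o(1))2K/\Delta$ one-point clusters and at most $\beta/\Delta$ other clusters.
\item[(iv)] Given the box and the eigenvalues outside $J$, the density of $(\lambda_j)_{j\in J}$ is at most $Ch^{-2|J|}$. If $|J|=1$, it is $1+o(1)$ times the uniform density on the cell.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{ap:ginibre}. From now on $\Pb$ and $\E$ are conditional on such a box, and all estimates are uniform in the box.

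Let $H_J$ be the span of the eigenvectors in $J$. For a set $\A$ of clusters let $H_\A:=\bigoplus_{J\in\A}H_J$. Fix $J\in\A$ and put $\A':=\A\setminus\{J\}$. By Statement~\ref{st:schur}, the restriction of $\X$ to $H_+\oplus H_-\oplus H_\A$ may be represented as a triangular Gaussian matrix
\begin{equation}\label{eq:block}
\begin{pmatrix}T'&Y\\0&T_J\end{pmatrix},
\end{equation}
with the eigenvalues of $J$ in the last block. Replace $T_J$ by $T_J+z$, $z\in\C$. This affects neither $H_\pm$, nor the two scalar products, nor the other spaces $H_{J'}$. The space $H_J$ becomes the range of
$$
V(z):=\begin{pmatrix}S(z)\\I\end{pmatrix},\qquad\text{where}\quad S(z)(T_J+z)-T'S(z)=Y .
$$
The next lemma, proved in Appendix~\ref{ap:triangular}, says that the spaces $H_J$ are almost orthogonal and that $V(z)$ varies slowly.

\begin{lemma}\label{l:gauss}
Fix $\A$ and $J\in\A$. Outside a negligible event the off-diagonal entries of $T_J$ are at most $\log n/\sqrt n$, and the following holds for $*\in\{\inn,\out\}$. For distinct $J_1,J_2\in\A$,
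\begin{equation}\label{eq:orth}
|\ip xy_*|\le\tfrac12B_{J_1J_2}\|x\|_*\|y\|_*,\qquad x\in H_{J_1},\ y\in H_{J_2}.
\end{equation}
For unit vectors $x,x'\in\C^J$, for $y\in H_{J'}$ with $J'\in\A'$, and for $|z|\le h\log n$,
\begin{gather}
1\le\|V(0)x\|_*\le n^{\varepsilon/4}\|V(0)x'\|_*\le n^C,\label{eq:cond}\\
\begin{aligned}
\|(V(z)-V(0))x\|_*&\le n^{-\varepsilon/2}\|V(0)x\|_*,\\
|\ip{(V(z)-V(0))x}y_*|&\le n^{-\varepsilon/2}B_{JJ'}\|V(0)x\|_*\|y\|_* .
\end{aligned}\label{eq:slow}
\end{gather}
\end{lemma}

\subsection{Amplitudes and the Schur complement}\label{ss:amp}
This subsection uses only~\eqref{eq:orth} without the factor $1/2$. Define the levels $E_k$ and the vectors $\psi_k$ of $\A$ by~\eqref{eq:eigen}, with $H_\A$ in place of $H_{\mathcal C}$. The levels are almost surely simple, since their discriminant is real analytic in the Gaussian entries and they equal the $t_j$ when these entries vanish. For $E\in\R$ put
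$$
\ip xy_E:=e^{-2E}\ip{\W x}{\W y}_\out+\ip xy_\inn,\qquad
q_E(x,y):=e^{-2E}\ip{\W x}{\W y}_\out-\ip xy_\inn ,
$$
and let $|\cdot|_E$ be the norm of the first form. Decompose $\psi_k=\sum_J\psi_{kJ}$ with $\psi_{kJ}\in H_J$. We define the \emph{amplitudes} and \emph{weights}
$$
a_k(J):=|\psi_{kJ}|_{E_k},\qquad
\omega_k(J):=\re\ip{\psi_{kJ}}{\psi_k}_\inn=\tfrac12\re\ip{\psi_{kJ}}{\psi_k}_{E_k}.
$$
The last equality follows from~\eqref{eq:eigen}. Since $|\psi_k|_{E_k}^2=2$ and $\|B\|\le\beta$, we have
$$
\sum_Ja_k(J)^2=2+O(\beta),\qquad\sum_J\omega_k(J)=1,\qquad|2\omega_k-a_k^2|\le a_k\cdot Ba_k .
$$
Call $J$ \emph{active} for $k$ if $a_k(J)\ge2(Ba_k)(J)$, and \emph{passive} otherwise. Then
\begin{equation}\label{eq:active}
\omega_k(J)\ge\tfrac14a_k(J)^2\ \text{ for active }J,\qquad
\sum_{J\text{ passive}}|\omega_k(J)|\le3\|Ba_k\|^2\le C\beta^2 .
\end{equation}
On the negligible event where almost orthogonality fails for $\A$ we set $a_k=\omega_k=0$. These quantities are then always bounded by $2$, so negligible events may be discarded from the expectations below.

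Fix $J\in\A$, and mark the objects belonging to $\A'$ by primes. Put
$$
c_l:=\sum_{J'\in\A'}B_{JJ'}a_l'(J'),\qquad\Psi(E)^2:=\sum_lc_l^2\coth^2(E_l'-E),
$$
with $\Psi=\infty$ at the points $E_l'$. The function $\Psi$ depends only on the block $T'$. The projection of $H_{\A'}$ onto $H_{J'}$ along the other summands commutes with $\W$, has bounded rank, and has norm at most $2$ in both scalar products. Hence $\sum_la_l'(J')^2\le C$ and $\sum_lc_l^2\le C\beta^2$. Therefore
\begin{equation}\label{eq:Psi}
\Psi(E)\le C\beta+2\sum_{l:\,|E_l'-E|\le1}\frac{c_l}{|E_l'-E|}.
\end{equation}

Let $y\in H_J$, and suppose that $E$ is not a level of $\A'$. The vector
$$
\hat y_E:=y-\sum_l\frac{q_E(y,\psi_l')}{e^{2(E_l'-E)}-1}\,\psi_l'
$$
is $q_E$-orthogonal to $H_{\A'}$. The $\psi_l'$ are orthogonal for $\ip\cdot\cdot_E$, with $|\psi_l'|_E^2=1+e^{2(E_l'-E)}$. Almost orthogonality gives $|q_E(y,\psi_l')|\le c_l|\psi_l'|_E|y|_E$. Consequently
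\begin{equation}\label{eq:schur}
|\hat y_E-y|_E\le\Psi(E)|y|_E,\qquad|q_E(\hat y_E,\hat y_E)-q_E(y,y)|\le\Psi(E)^2|y|_E^2 .
\end{equation}
If $E=E_k$ and $y=\psi_{kJ}$, then $\hat y_E=\psi_k$. It follows that
\begin{equation}\label{eq:inva}
1/a_k(J)\le1+\Psi(E_k).
\end{equation}

\subsection{Spectral averaging}

\begin{lemma}\label{l:average}
Let $F:\R\to[0,n^{10}]$ be a random function which depends only on $T'$. Then
$$
\E\sum_{k:\,J\text{ active}}\omega_k(J)F(E_k)\le C\E\int F(E)\,dE+n^{-10}.
$$
\end{lemma}

\begin{proof}
Condition on everything in~\eqref{eq:block} except the diagonal of $T_J$. Let $\alpha$ be the argument of a point in one of the cells of $J$. We split the remaining configurations into \emph{lines}
$$
T_J+z(t),\qquad z(t)=re^{i\alpha}t/m,\quad|t|\le CK .
$$
By Lemma~\ref{l:box}~(iv), the expectation of a nonnegative function is at most $C/K$ times the supremum of its integrals in $t$ over the lines. Call a line \emph{good} if the conclusions of Lemma~\ref{l:gauss} hold at one of its points, which we take as $t=0$. The other lines form a negligible event. By~\eqref{eq:slow}, Subsection~\ref{ss:amp} applies at every point of a good line.

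\emph{The velocity of a level.} We have $\W V=VW_J$, where $W_J=((T_J+z)/r)^m$, and
$$
\partial_tW_J=re^{i\alpha}(T_J+z)^{-1}W_J=(I+O(D))W_J .
$$
Write $\psi_{kJ}=Vx$. First order perturbation theory gives
$$
\partial_tE_k=e^{-2E_k}\re\ip{\partial_t(VW_J)x}{\W\psi_k}_\out-\re\ip{(\partial_tV)x}{\psi_k}_\inn .
$$
The term $VW_Jx$ contributes $\omega_k(J)$, by~\eqref{eq:eigen}. By~\eqref{eq:cond}, the term with $O(D)$ is a vector in $H_J$ of out-norm at most $Cn^{\varepsilon/4}D\|\W\psi_{kJ}\|_\out$. By Cauchy's inequality, the bounds~\eqref{eq:slow} also hold for $\partial_tV$. Hence
$\partial_tE_k=\omega_k+O\big(n^{-\varepsilon/2}a_k(a_k+Ba_k)\big)$, evaluated at $J$. In particular
\begin{equation}\label{eq:velocity}
\partial_tE_k=(1+o(1))\,\omega_k(J)\qquad\text{if $J$ is active for $k$.}
\end{equation}

\emph{The number of crossings.} Let $N(E)$ be the number of pairs $(k,t)$ on a good line with $E_k(t)=E$. Let $\vartheta$ be the minimum of $1$, the distance from $E$ to the $E_l'$, and the distance from $E$ to the $E_k(0)$. We claim that
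\begin{equation}\label{eq:cross}
N(E)\le C\big(K+\log(1/\vartheta)\big).
\end{equation}
Let $M(t)$ be the matrix of the form $x\mapsto q_E(\hat y_E,\hat y_E)$, $y=V(z(t))x$, in a basis of $\C^J$ which is orthonormal for $|V(0)\cdot|_E$ at $t=0$. The crossings are zeros of $\det M(t)$. Each entry of $M$ is a sum of products $g_1(t)\overline{g_2(t)}$ with holomorphic $g_1,g_2$. We continue it to complex $t$ as $g_1(t)\overline{g_2(\bar t)}$.

For complex $|t|\le3CK$ we have $W_J(z)=(I+zT_J^{-1})^mW_J(0)$, and the first factor has norm at most $e^{C'K}$. Together with~\eqref{eq:cond} and~\eqref{eq:slow}, this gives $\|M(t)\|\le e^{C''K}/\vartheta$.

At $t=0$ the eigenvalues of $q_E$ relative to $\ip\cdot\cdot_E$ on $H_\A$ are $\tanh(E_k-E)$. So for every $y\in H_J$ there is a $v\in H_\A$ with $|v|_E=1$ and $|q_E(\hat y_E,v)|\ge c\vartheta|\hat y_E|_E\ge c\vartheta|y|_E/2$. The left side depends only on the component of $v$ in $H_J$, whose norm is at most $2$. Thus $|\det M(0)|\ge(c\vartheta)^{|J|}$, and Jensen's formula proves~\eqref{eq:cross}.

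By~\eqref{eq:velocity}, the integral of our sum over a good line is at most $2\int FN\,dE$. The set where $\vartheta\ge n^{-30}$ contributes at most $CK\int F$. Its complement contributes at most $n^{-15}$.
\end{proof}

\subsection{The localization bound}
The next lemma is the main estimate. It bounds the first power of the amplitudes, whereas the normalization controls only their squares.

\begin{lemma}\label{l:loc}
Let $\eta:=n^{-5}$. Uniformly in $\A$, in $J\in\A$, in intervals $I$ of length $\eta$ and in $E\in\R$,
$$
\E\sum_{k:\,E_k\in I}a_k(J)\le C\eta,\qquad\Pb\big(\Psi(E)>\beta^{1/2}\big)\lesssim\beta^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal M\eta$ be the supremum of the first expectation over all $\A,J,I$. It is finite. The terms for which $J$ is passive contribute at most $2\beta\mathcal M\eta$. Those with $a_k(J)\le n^{-10}$ contribute at most $\eta$. For the others, \eqref{eq:active} and~\eqref{eq:inva} give
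$$
a_k(J)\le4\omega_k(J)\min\{1+\Psi(E_k),n^{10}\}.
$$
By Lemma~\ref{l:average} they contribute at most $C\eta+C\E\int_I\min\{\Psi,n^{10}\}\,dE$.

The definition of $\mathcal M$, applied to $\A'$, shows that
\begin{equation}\label{eq:csum}
\E\sum_{l:\,E_l'\in I'}c_l\le\beta\mathcal M\eta
\end{equation}
for every interval $I'$ of length $\eta$. We insert this into~\eqref{eq:Psi}. The levels at distance more than $\eta$ from $I$ produce a harmonic sum, which is at most $C\beta\mathcal M\eta\log n$. For each of the other levels,
$$
\int_I\min\Big\{\frac{2c_l}{|E_l'-E|},n^{10}\Big\}dE\le Cc_l\log n+n^{-20}.
$$
Altogether $\mathcal M\le C+C\beta\mathcal M\log n$, and therefore $\mathcal M\le C$.

Since $\sum_{J'}a_l'(J')\ge1$, the probability that $\A'$ has a level within $\eta$ of $E$ is at most $Cn\eta$. Outside this event the expectation of $\Psi(E)$ is at most $C\beta\log n$, by~\eqref{eq:Psi} and~\eqref{eq:csum}. Markov's inequality gives the second bound.
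\end{proof}

\subsection{Proof of Theorem~\ref{th:poisson}}
Let $\A$ be the set of all clusters. Fix a finite union $U$ of bounded intervals. Let $Z$ and $Z_J$ be the numbers of levels of $\A$ and of $\A\setminus\{J\}$ in $\Delta U$. We show that for every $\varphi$ with $|\varphi|\le1$,
\begin{equation}\label{eq:stein}
\E Z\varphi(Z)=|U|\E\varphi(Z+1)+o(1).
\end{equation}
We start from the identity
$$
Z\varphi(Z)=\sum_J\ \sum_{k:\,E_k\in\Delta U}\omega_k(J)\varphi(Z).
$$
Call $E$ \emph{regular} for $J$ if $\Psi\le\beta^{1/2}$ at $E$ and at all endpoints of $\Delta U$.

\emph{The error terms.} By Lemma~\ref{l:average}, the active terms of one cluster contribute at most $C\Delta$ to the expectation. By~\eqref{eq:active} and Lemma~\ref{l:box}~(iii), it follows that $\E Z\le CK$, that all passive terms contribute $O(\beta^2K)$, and that the active terms with $|J|>1$ contribute $O(\beta)$. By Lemmas~\ref{l:average} and~\ref{l:loc}, the active terms with irregular $E_k$ contribute $\lesssim\beta^{1/2}$. If $E_k$ is regular, then $a_k(J)\ge1/2$ by~\eqref{eq:inva}, so $J$ is active. It remains to evaluate the terms with $J=\{j\}$ and regular $E_k$.

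\emph{The main term.} Move $\lambda_j$ radially across its cell, along a good line. Let $y$ span $H_J$ and put $\sigma:=\log(\|\W y\|_\out/\|y\|_\inn)$. By~\eqref{eq:cond} and~\eqref{eq:slow}, $\sigma=t_j+O(\log n)$. Put $\Phi(E):=q_E(\hat y_E,\hat y_E)$. The number of levels above $E$ is the positive index of $q_E$, so
\begin{equation}\label{eq:index}
\#\{k:E_k>E\}=\#\{l:E_l'>E\}+\mathbb I\{\Phi(E)>0\}.
\end{equation}
If $\Psi(E)\le\beta^{1/2}$, then~\eqref{eq:schur} gives
\begin{equation}\label{eq:tanh}
\Phi(E)=|y|_E^2\big(\tanh(\sigma-E)+O(\beta)\big).
\end{equation}

Fix a regular $E\in\Delta U$. As $t_j$ runs from $-K$ to $K$, the sign of $\Phi(E)$ changes, so some level crosses $E$. Every crossing is upwards by~\eqref{eq:velocity}. By~\eqref{eq:index} there is exactly one.

We claim that at this crossing $\Phi(b)$ has the sign of $E-b$, for each endpoint $b\ne E$ of $\Delta U$. By~\eqref{eq:tanh} we have $\sigma=E+O(\beta)$, and the claim follows if $|E-b|\ge1$. Let $|E-b|<1$. Since $\hat y_E-\hat y_b\in H_{\A'}$, and since $\hat y_E$ satisfies~\eqref{eq:eigen},
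$$
\Phi(b)=q_b(\hat y_b,\hat y_E)=(e^{2(E-b)}-1)\ip{\hat y_b}{\hat y_E}_\inn .
$$
By~\eqref{eq:schur}, the last scalar product equals $(1+o(1))\|y\|_\inn^2$. This proves the claim. In view of~\eqref{eq:index}, we have $Z=Z_J+1$ at the crossing.

The number $Z_J$ and the set of regular points are constant along the line. By Lemma~\ref{l:box}~(iv), the parameter $t$ has density $(1+o(1))/(2K)$. Changing variables by~\eqref{eq:velocity} and using Lemma~\ref{l:loc}, we find that $J$ contributes
$$
\frac{\Delta}{2K}\big(|U|\E\varphi(Z_J+1)+o(1)\big).
$$
By~\eqref{eq:index} and~\eqref{eq:tanh}, $Z_J\ne Z$ requires that $\Psi>\beta^{1/2}$ at an endpoint, or that $|t_j|\le C(\Delta+\log n)$. Both events have probability $o(1)$. Summing over the $(1+o(1))2K/\Delta$ one-point clusters, we obtain~\eqref{eq:stein}.

\emph{Conclusion.} Let $\mathrm{Po}$ be the Poisson law with mean $|U|$. For every set $A$ of integers, the Stein--Chen equation $|U|\varphi(i+1)-i\varphi(i)=\mathbb I\{i\in A\}-\mathrm{Po}(A)$ has a solution with $|\varphi|\le1$, see~\cite{BHJ}. So $Z$ converges in law to $\mathrm{Po}$, and $\E Z\to|U|$. Convergence of void probabilities and of means, for all such $U$, implies that $\sum_k\delta_{E_k/\Delta}$ converges to the Poisson process~\cite{Kal}. Lemma~\ref{l:trunc} transfers this to $\sum_k\delta_{x_k}$.

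We turn to the vectors. The active weights of each level add up to at least $1/2$. So our bounds on the error terms show that, with probability tending to one, every level $E_k\in\Delta U$ is regular for some one-point cluster $\{j\}$. Let $y$ be the eigenvector of $\lambda_j$. By~\eqref{eq:schur}, $\tilde v_k$ is within $o(1)$ of a multiple of $(I-P_-)y$. The span of the eigenvectors of smaller modulus than $\lambda_j$ lies between $H_-$ and $H_-\oplus H_{\A'}$. Hence, by~\eqref{eq:orth}, the angle between $(I-P_-)y$ and the line through $e_j$ is $O(\beta)$. The same argument applies to $\tilde u_k$ and $f_j$. Finally, the limit process is simple, so the separation required in Lemma~\ref{l:trunc} holds with probability tending to one. \qed

\begin{proof}[Proof of Theorem~\ref{th:transition}~b)]
We no longer condition on a box. Let $G$ be the set of $k$ with $\max_j|\ip{v_k}{e_j}|\ge1-\theta$. Then
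$$
\frac{|G|}n\ge\int_0^1\#\{k\in G:0\le n(s_k^{2/m}-x)\le1\}\,dx .
$$
By Theorem~\ref{th:poisson} and Fatou's lemma, $\liminf\E|G|/n\ge1$. Since $\theta$ is arbitrary, $\E\mathcal I_n\to1$.
\end{proof}

\section{The delocalized case}\label{sec:deloc}

Here we prove Theorem~\ref{th:transition}~a). The randomness now comes from the rows of the Schur form which belong to eigenvalues near the origin. We discard events of probability $o(1)$ without comment.

\subsection{Extracting a Gaussian factor}
Fix $0<r<1$, and let $\rho<r/2$ be a small constant. Condition on the eigenvalues. In the basis $e_j$, ordered by increasing modulus, $\X$ is a triangular Gaussian matrix
$$
\begin{pmatrix}T_0&Y\\0&T_1\end{pmatrix},
$$
where $T_0$ carries the $\nu=(\rho^2+o(1))n$ eigenvalues of modulus at most $\rho$. Let $P$ be the spectral projection of $T_1$ for $\{|\lambda|>r/2\}$, let $H$ be its range, and put $T_2:=T_1|_H$.

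A strictly triangular Gaussian block of size $d\ge cn$ has norm $O(\sqrt{d/n})$, with an absolute constant. So $\|T_0\|=O(\rho)$. The matrix $T_2$ is triangular Gaussian as well. Split it into $O(r^{-2})$ diagonal blocks whose strictly triangular parts have norm at most $r/4$. Since $\|\X\|\le3$, back substitution bounds $\|T_2^{-1}\|$ in terms of $r$ only. We choose $\rho$ so that $\|T_0\|\|T_2^{-1}\|\le1/2$.

The solution $S=\sum_{i\ge0}T_0^iYT_2^{-i-1}$ of $ST_2-T_0S=Y|_H$ then satisfies $\|S\|\le C$. Given $T_0$ and $T_1$, its density is proportional to $\exp(-n\|ST_2-T_0S\|_2^2)$. Thus $S$ is Gaussian, with covariance at least $1/(36n)$ times the identity.

The spectral subspace of $\X$ for $\{|\lambda|>r/2\}$ is $\{(Sx,x):x\in H\}$. Multiplying $\X^m$ by the corresponding spectral projection gives
$$
A:=\begin{pmatrix}S\\I\end{pmatrix}M,\qquad M(x_0,x_1):=T_1^mPx_1 .
$$
By~\eqref{eq:yam} and $m\ge\log^2n$,
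\begin{equation}\label{eq:XA}
\|\X^m-A\|\le n^4(r/2)^m\le n^{-100}r^m .
\end{equation}

\subsection{Proof of Theorem~\ref{th:transition}~a)}
Fix $\theta>0$ and put $p:=\lceil\log n\rceil$. Call $k$ \emph{typical} if $s_{k+p}\ge r^m$ and $\log(s_k/s_{k+p})\le\theta/\sqrt n$. By~\eqref{eq:yam} and the circular law, the first condition fails for $(r^2+o(1))n$ indices. Over the other indices the logarithms add up to at most $Cpm$. So the second condition fails at most $Cpm\sqrt n/\theta=o(n)$ times.

Let $k$ be typical, and write $s,u,v$ for $s_k,u_k,v_k$. Put $i_0:=\lfloor\log s\rfloor$. Let $P_i$ and $Q_i$ project onto the right and left singular vectors of $M$ with singular values in $[e^i,e^{i+1})$. By~\eqref{eq:XA}, we have $\|Mv\|\le2s$ and $sv=M^*x+O(n^{-100}s)$ with $\|x\|\le C$. Hence, for every fixed $L$,
\begin{equation}\label{eq:tails}
\Big\|v-\sum_{|i-i_0|\le L}P_iv\Big\|\le Ce^{-L}+o(1).
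\end{equation}
We will show that, for all $j$ and all $|i-i_0|\le L$ with $P_ie_j\ne0$,
\begin{equation}\label{eq:goal}
|\ip v\xi|\le C_L\theta,\qquad\xi:=P_ie_j/\|P_ie_j\| .
\end{equation}
Then $\mathcal I_n\le r^2+(Ce^{-L}+C_L'\theta)^2+o(1)$. Letting $\theta\to0$, then $L\to\infty$, and then $r\to0$ proves the theorem.

Put $A_\xi:=A(I-\xi\xi^*)$. Let $\Pi$ project onto the left singular vectors of $A_\xi$ with numbers $k,\dots,k+p-1$. By interlacing, their singular values are $s(1+O(\theta/\sqrt n))$. Up to the errors in~\eqref{eq:XA}, we have $su=A_\xi v+\ip v\xi A\xi$ and $sv=A^*u$. Since $A_\xi A^*=A_\xi A_\xi^*$, it follows that
$$
s\ip v\xi\,\Pi A\xi=(s^2-A_\xi A_\xi^*)\Pi u+O(n^{-100}s^2).
$$
Therefore
\begin{equation}\label{eq:overlap}
|\ip v\xi|\,\|\Pi A\xi\|\le C\theta s/\sqrt n .
\end{equation}

Next we show that every unit vector $u'=(Sx,x)$ in the range of $\Pi$ satisfies
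\begin{equation}\label{eq:top}
\|Sx\|\ge c_1 .
\end{equation}
Let $L'\ge L$ be a large constant. Let $Q_<$, $Q$ and $Q_>$ be the sums of the $Q_i$ with $i$ below, inside and above $[i_0-L',i_0+L']$. Since $u'=A_\xi v'$ with $\|v'\|\le2/s$, we have $\|Q_<x\|\le Ce^{-L'}$. The vector $A_\xi^*u'=(I-\xi\xi^*)M^*(x+S^*Sx)$ has norm at most $2s$, so $\|Q_>x\|\le Ce^{-L'}+C\|Sx\|$.

The singular values of $M$ and $A$ are comparable. By~\eqref{eq:yam} and~\eqref{eq:XA}, the rank of $Q$ is thus at most the number of eigenvalues in an annulus of width $O(\log n/m)$. This number is $o(n)$, uniformly in the annulus. For a fixed unit vector $x'\in H$ we have $\Pb(\|Sx'\|\le\tau)\le(C\tau)^{2\nu}$, conditionally on $T_0,T_1$. A net argument, together with $\|S\|\le C$, shows that $\|Sx'\|\ge c\|x'\|$ on the range of $Q$, simultaneously for all $k$. Here $c$ does not depend on $L'$. Hence $\|Sx\|\ge c\|x\|-C(e^{-L'}+\|Sx\|)$, which proves~\eqref{eq:top}.

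Given $T_0,T_1$, the vector $\xi$ is deterministic, and $\xi=M^*\ell$ with $\|\ell\|\le e^{-i}$. By the covariance bound we may write $S=S'+g\ell^*/\|\ell\|$, where $g\sim\mathcal N_\C(0,I_\nu/(36n))$ is independent of $S'$. Then $A_\xi$, the projection $\Pi$ and the property~\eqref{eq:top} do not depend on $g$, while $A\xi$ is a fixed vector plus $(g,0)/\|\ell\|$. When~\eqref{eq:top} holds, $\Pi A\xi$ is therefore a Gaussian vector in $\C^p$ with covariance at least $c_1^2e^{2i}/(36n)$. For a small constant $c_2$,
$$
\Pb\big(\text{\eqref{eq:top} holds and }\|\Pi A\xi\|\le c_2e^i/\sqrt n\big)\le(Cc_2/c_1)^{2p}\le n^{-10}.
$$
We take a union bound over the at most $n^3$ triples $(k,j,i)$. Now~\eqref{eq:overlap} gives~\eqref{eq:goal}. \qed

\appendix

\section{The Ginibre point process}\label{ap:ginibre}

We use the following facts from~\cite{HKPV}. The eigenvalues have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2e^{-n\sum|\lambda_j|^2}$. They form a determinantal process whose $k$-point function is at most $(n/\pi)^k$. The one-point function is radial, and on compact subsets of the unit disc it equals $n/\pi$ up to an exponentially small error. The number of points in a set is a sum of independent Bernoulli variables, whose parameters are the eigenvalues of the restricted kernel.

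\begin{proof}[Proof of Lemma~\ref{l:box}]
(i) The spectral radius tends to one. The kernel is dominated by that of the infinite Ginibre process. So for a disc of radius $u/\sqrt n$ the $i$-th Bernoulli parameter is at most $u^{2i}/i!$. If the disc contains $2k$ points, then $k$ of the successes have index above $k$. For $k\ge2eu^2$ this has probability at most $(eu^2/k)^{k^2}$, which is at most $n^{-10}$ for $k$ of the size stated in (i). We take a union bound over dyadic $u$ and a grid of centres. Since $h\ll w$, the bound extends to the whole box with a larger $C_0$.

(ii) By (i), a chain with steps at most $w$ has a bounded number of points. The expected number of core points in a disc of radius $n^{-1/2+\varepsilon/2}$ is $\lesssim n^{-\varepsilon/2}$. By the bound on the correlation functions, with probability tending to one all such discs contain at most $C$ core points, and hence at most $C'$ points of $\mathcal C$. So the clusters have bounded size. They lie within $Cw$ of the circle $|\lambda|=r$, and thus $\sum_{J'}B_{JJ'}\lesssim n^{-\delta}+n^{-\varepsilon/2}$.

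(iii) The size of the core has mean $(1+o(1))2K/\Delta\to\infty$, and its variance is at most its mean. A core point in a cluster with $|J|>1$ has another eigenvalue within $2w$, or another core point within $CD$. The expected number of such points is $\lesssim(nw^2+nDh)/\Delta\lesssim n^{-2\delta}/\Delta$. Every cluster meets the core, so Markov's inequality gives (iii).

(iv) For $z$ near the circle put $g_z(\lambda):=\overline{(z-\lambda)}/\max\{|z-\lambda|^2,1/n\}$. By radial symmetry, $\E\sum_jg_z(\lambda_j)=n\bar z+O(1)$. Also $|g_z|\le\sqrt n$ and $\E\sum_j|g_z(\lambda_j)|^2\le Cn\log n$. For real $g$, the inequality $\det(I+A)\le e^{\mathrm{Tr}A}$ gives
$$
\E e^{\sum_jg(\lambda_j)}\le\exp\E\sum_j(e^{g(\lambda_j)}-1).
$$
Apply this to the real and imaginary parts of $\pm g_z/\sqrt n$, and use a net in $z$. With probability tending to one,
$$
\Big|\sum_jg_z(\lambda_j)-n\bar z\Big|\le C\sqrt n\log n
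$$
for all such $z$. By (i), moving the points within their cells changes the sum by $\lesssim nh=o(\sqrt n)$.

If $z$ is within $Ch$ of the cluster $J$, then all eigenvalues outside $J$ are at distance at least $w/2$ from $z$. Using (i) again, we get $|\sum_{j\notin J}(z-\lambda_j)^{-1}-n\bar z|\le n^{1/2+2\delta}$. Since $hn^{1/2+2\delta}\to0$, the conditional density is proportional to $(1+o(1))\prod_{i<j;\ i,j\in J}|\lambda_i-\lambda_j|^2$. Each cell of $J$ contains a disc of radius $ch$ and has diameter at most $Ch$. On the product of these cells, the maximum of a nonnegative polynomial of bounded degree is at most $C$ times its mean. This proves (iv).
\end{proof}

\section{Triangular Gaussian matrices}\label{ap:triangular}

A \emph{triangular Gaussian matrix} is an upper triangular matrix with a prescribed diagonal and independent $\mathcal N_\C(0,1/n)$ entries above it.

\begin{statement}\label{st:schur}
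Given its eigenvalues, listed in any order, $\X$ is a triangular Gaussian matrix in the corresponding Schur basis with uniformly random phases. Up to unitary equivalence, the law of a triangular Gaussian matrix does not depend on the order of its diagonal. Its restrictions to spectral subspaces, and its quotients by them, are again triangular Gaussian.
\end{statement}

The first assertion is classical~\cite[Chapter 6]{HKPV}. It implies the second for almost all diagonals, and by continuity for all. The third follows by listing the relevant eigenvalues first.

Consider a matrix of the form~\eqref{eq:block}, and let $\mu_1,\dots,\mu_N$ be the diagonal of $T'$. Let $V_j$ consist of the rows of $V(0)$ from the $j$-th on, so that $V_{N+1}=I$. The $j$-th row of $V(0)$ equals $\gamma_jV_{j+1}(T_J-\mu_j)^{-1}$. Here $\gamma_j$ is the Gaussian row to the right of $\mu_j$, which is independent of $V_{j+1}$. Thus, for fixed $x\ne0$,
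\begin{equation}\label{eq:rec}
\|V_jx\|^2=\|V_{j+1}x\|^2+\frac{|g_j|^2}n\,\|V_{j+1}(T_J-\mu_j)^{-1}x\|^2
\end{equation}
with independent $g_j\sim\mathcal N_\C(0,1)$.

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
We fix the eigenvalues and work outside negligible events. We treat $*=\inn$; the other case is identical. Pass to the quotient by $H_-$. Then $\|\cdot\|_*$ is the Euclidean norm, and the matrix still has the form~\eqref{eq:block}.

\emph{Almost orthogonality.} The restriction to $H_{J_1}\oplus H_{J_2}$ is a triangular Gaussian matrix of bounded size, with diagonal blocks $T_1,T_2$ and off-diagonal block $Y_{12}$. Its Gaussian entries are at most $(\log n)^{2/3}/\sqrt n$, which is $o(D)$. So the map $S\mapsto ST_2-T_1S$ has an inverse of norm at most $2/d_{J_1J_2}$ with respect to $\|\cdot\|_2$. The space $H_{J_2}$ is the graph of the preimage of $Y_{12}$, and~\eqref{eq:orth} follows. The same proof applies after shifting $T_J$ by any fixed $z$ with $|z|\le w/10$.

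\emph{Sums over eigenvalues.} Below, $O(\sqrt\delta)$ hides an absolute constant. Let $d_j$ be the distance from $\mu_j$ to a fixed point of $J$, and put
$$
\Gamma:=\exp\sum_{j:\,d_j>n^\delta D}\frac1{nd_j^2}.
$$
Let $\zeta$ be within $CD$ of $J$ and at distance at least $w/3$ from all $\mu_j$. Put $u_j:=\sqrt n|\zeta-\mu_j|$. Summation by parts in Lemma~\ref{l:box}~(i) gives $\Gamma\le n^C$ and
\begin{gather}
\sum_{u_j<1}\log\frac1{u_j}=O(\sqrt\delta)\log n,\qquad\sum_j\min\{1,u_j^{-4}\}\le C\sqrt{\log n},\label{eq:near}\\
\sum_{u_j\ge1}u_j^{-2}\le\log\Gamma+O(\sqrt\delta)\log n,\qquad\sum_j\frac1{n(d_j+CD)^2}\ge\log\Gamma-1 .\label{eq:far}
\end{gather}
The first bound uses $\int_0^{\delta\log n+2}\sqrt{\log n/s}\,ds=O(\sqrt\delta)\log n$. We also use that $\E(1+c|g_j|^2)^p\le\exp(pc+C_pc^2)$ for $0\le c\le1$ and $p\in\mathbb Z$, and that this expectation is at most $(C_pc)^p$ for $c>1$ and $p>0$.

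\emph{Upper bound.} Let $y$ be a column of $Y$. Formula~\eqref{eq:rec}, with the $1\times1$ block $\zeta$ in place of $T_J$, gives
$$
1+\|(\zeta-T')^{-1}y\|^2=\prod_j(1+|g_j|^2u_j^{-2}).
$$
By~\eqref{eq:near} and~\eqref{eq:far}, every fixed $L^p$ norm of this variable is at most $\Gamma n^{O(\sqrt\delta)}$ for large $n$. For $|z|\le w/10$ we have
$$
S(z)=\frac1{2\pi i}\oint(\zeta-T')^{-1}Y(\zeta-T_J-z)^{-1}\,d\zeta .
$$
The contour is the boundary of the union of the discs of radius $w/2$ around the points of $J$, and its length is at most $Cw$. Expanding the triangular inverse, and applying the first bound in~\eqref{eq:near} to the points of $J$, we get
$$
\|(\zeta-T_J-z)^{-1}\|\le\frac Cw\prod_{j\in J}\Big(1+\frac{\log n}{\sqrt n|\zeta-z-\lambda_j|}\Big)\le\frac{n^{O(\sqrt\delta)}}w .
$$
The inequalities of Minkowski and Markov now give
\begin{equation}\label{eq:upper}
\sup_{|z|\le w/10}\|V(z)\|\le\Gamma^{1/2}n^{O(\sqrt\delta)} .
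\end{equation}

\emph{Lower bound.} The range of $V_{j+1}$ is the spectral subspace for $J$ of a lower right corner of~\eqref{eq:block}. So in the norm $\|V_{j+1}\cdot\|$ the operator $T_J$ is unitarily equivalent to a triangular Gaussian matrix. In this norm $\|T_J-\mu_j\|\le d_j+CD$, for all $j$. Thus~\eqref{eq:rec} gives, for a fixed unit vector $x$,
$$
\|V(0)x\|^2\ge\prod_j\Big(1+\frac{|g_j|^2}{n(d_j+CD)^2}\Big).
$$
By~\eqref{eq:far} and the bound on negative moments, the product is at least $\Gamma n^{-\delta}$. Using~\eqref{eq:upper} and a net of polynomial size, we obtain $\|V(0)x\|\ge\Gamma^{1/2}n^{-\delta}$ for all unit $x$. Since also $\|V(0)x\|\ge\|x\|$, this proves~\eqref{eq:cond} for small $\delta$.

\emph{Slow variation.} Apply Cauchy's formula on the circle $|z|=w/10$. For $|z|\le h\log n$ it yields the first inequality in~\eqref{eq:slow} with the factor
$$
\frac{h\log n}w\,n^{O(\sqrt\delta)}\le n^{-\varepsilon+O(\sqrt\delta)}\le n^{-\varepsilon/2}.
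$$
For the second inequality, recall that almost orthogonality holds at each fixed point of the circle outside a negligible event. By Fubini's theorem and Markov's inequality, it holds on the whole circle except for a set of relative measure $1/n$. Since $1/n\le B_{JJ'}$, the bound~\eqref{eq:upper} shows that the mean of $|\ip{V(z)x}y|$ over the circle is at most $B_{JJ'}\Gamma^{1/2}n^{O(\sqrt\delta)}\|y\|$. Cauchy's formula completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aiz} M. Aizenman, Localization at weak disorder: some elementary bounds, \emph{Rev. Math. Phys.} 6 (1994).
\bibitem{AM} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993).
\bibitem{ABK} G. Akemann, Z. Burda, M. Kieburg, Universality of local spectral statistics of products of random matrices, \emph{Phys. Rev. E} 102 (2020).
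\bibitem{AGT} N. Alexeev, F. G\"otze, A. Tikhomirov, Asymptotic distribution of singular values of powers of random matrices, \emph{Lith. Math. J.} 50 (2010).
\bibitem{BKMS} J. Banks, A. Kulkarni, S. Mukherjee, N. Srivastava, Gaussian regularization of the pseudospectrum and Davies' conjecture, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{BHJ} A. D. Barbour, L. Holst, S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.
\bibitem{BD} P. Bourgade, G. Dubach, The distribution of overlaps between eigenvectors of Ginibre matrices, \emph{Probab. Theory Related Fields} 177 (2020).
\bibitem{CM} J. T. Chalker, B. Mehlig, Eigenvector statistics in non-Hermitian random matrix ensembles, \emph{Phys. Rev. Lett.} 81 (1998).
\bibitem{DP} G. Dubach, Y. Peled, On words of non-Hermitian random matrices, \emph{Ann. Probab.} 49 (2021).
\bibitem{ESY} L. Erd\H os, B. Schlein, H.-T. Yau, Local semicircle law and complete delocalization for Wigner random matrices, \emph{Comm. Math. Phys.} 287 (2009).
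\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, Distribution of linear statistics of singular values of the product of random matrices, \emph{Bernoulli} 23 (2017).
\bibitem{GHW} A. Guionnet, J. Huang, X. Wang, Bulk universality for polynomials of Wigner matrices, arXiv:2612.10014.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, AMS, 2009.
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002, Chapter 16.
\bibitem{Kos} E. Kostlan, On the spectra of Gaussian matrices, \emph{Linear Algebra Appl.} 162--164 (1992).
\bibitem{LWW} D.-Z. Liu, D. Wang, Y. Wang, Lyapunov exponent, universality and phase transition for products of random matrices, \emph{Comm. Math. Phys.} 399 (2023).
\bibitem{LWZ} D.-Z. Liu, D. Wang, L. Zhang, Bulk and soft-edge universality for singular values of products of Ginibre random matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
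\bibitem{MFDQS} A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, T. H. Seligman, Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices, \emph{Phys. Rev. E} 54 (1996).
\bibitem{Nay} S. Nayak, A stronger form of Yamamoto's theorem on singular values, arXiv:2303.01252.
\bibitem{SD} M. Seleznova, N. D\"ornemann, Large powers of Ginibre matrices: singular-value statistics via eigenvalue traces, arXiv:2611.41087.
\bibitem{WAG} Y.-C. Wang, E. Altman, S. J. Garratt, Stability of quantum chaos against weak non-unitarity, arXiv:2512.02934.
\bibitem{Yam} T. Yamamoto, On the extreme values of the roots of matrices, \emph{J. Math. Soc. Japan} 19 (1967).
\end{thebibliography}

\end{document}
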